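\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{On the onset of the MSSM inflation after high-scale inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the initial condition for inflection-point inflation in the minimal supersymmetric standard model (MSSM) when the flat direction has a negative Hubble-induced mass squared, $-cH^2$, and the preceding era is matter dominated. We derive an explicit condition under which the homogeneous field is carried down the full nonlinear potential and enters slow roll at the inflection point without overshooting. For TeV soft masses it is satisfied, for example, by $c=100$ and a preceding inflation with $H_I=10^{11}$ GeV. The field value at the end of that inflation may then vary by $5\times10^{-3}$ of itself, which is over $10^4$ times $H_I/2\pi$, while the slow-roll region has relative width of order $10^{-10}$. Thus neither a preceding inflation with $H<10^4$ GeV nor $10^{10}$ e-folds of false vacuum inflation is necessary.
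\end{abstract}

\section{Introduction}

Inflation can be driven by a flat direction of the MSSM if the soft terms are adjusted to give its potential an inflection point \cite{AEGM,AEGJM}. The inflaton then has known couplings to ordinary matter. The price is a tuning of the parameters \cite{BDL} and a separate tuning of the initial condition. The field must arrive almost at rest in an interval whose relative width is of order $10^{-10}$. This paper concerns the second problem.

Allahverdi, Dutta and Mazumdar \cite{ADM} showed that the inflection point attracts the field during a false vacuum inflation, though the approach takes more than $10^{10}$ e-folds. Kamada and Yokoyama \cite{KY} found that thermal dissipation does not help, and that quantum fluctuations spoil the attractor when the Hubble parameter exceeds about $10^4$ GeV. They concluded that a preceding inflation below this scale, without reheating, is required. A more recent phase-space study also finds that an additional mechanism is needed \cite{WD}. Friction from spatial curvature removes the overshoot for quartic and higher monomials, but not for a cubic one \cite{DVW}.

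Another possibility is a negative Hubble-induced mass squared \cite{DRT}. Allahverdi, Frey and Mazumdar \cite{AFM} proposed that the resulting minimum guides the field through a cascade of false vacua. However, Ref.~\cite{KY} pointed out that this minimum is still far outside the slow-roll region when the flat direction comes to dominate the Universe, and left the subsequent fate of the field open. The idea that diluting particles can prevent overshoot is due to Itzhaki and Kovetz \cite{IK}, who demonstrated it numerically for a stringy radion. Adiabatic tracking with a large Hubble-induced mass is known from the moduli problem \cite{Linde,NTY}.

Tracking is not automatic in the MSSM. In a matter background, oscillations about the minimum \emph{grow} relative to its distance from the inflection point, by a factor of about $10^2$. The adiabatic approximation then fails just as the slow-roll region is reached.

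Our aim is to control both effects and so to settle the open case for a pressureless background with a sufficiently large induced mass. In \S\ref{s2} we describe the model and state the capture condition. In \S\ref{s3} we bound the nonlinear oscillation about the moving minimum. In \S\ref{s4} we treat the non-adiabatic stage with a Lyapunov function. In \S\ref{s5} we apply the result to a preceding high-scale inflation and discuss its quantum fluctuations. Section~\ref{s6} is the conclusion.

\section{MSSM inflation}\label{s2}

\subsection{Potential and slow-roll region}

Along the $\bar u\bar d\bar d$ or $LL\bar e$ direction, with the phase at the minimum of the $A$-term, the potential is
\begin{equation}
V=\frac12m_\phi^2\varphi^2-\frac{A\lambda}{24M_G^3}\varphi^6+\frac{\lambda^2}{32M_G^6}\varphi^{10},
\end{equation}
where $M_G$ is the reduced Planck mass. Define $m^2=A^2/20$, $\varphi_0^4=2AM_G^3/5\lambda$, $m_\phi^2=m^2(1+b)$ and $u=\varphi/\varphi_0$. Then
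\begin{equation}
V'=m^2\varphi\left[(u^4-1)^2+b\right].
\end{equation}
For small $b$, inflation near $u=1$ has the Hubble parameter $H_0=2m\varphi_0/(3\sqrt5M_G)$. We use the variables
\begin{equation}
\delta=\frac{3H_0}{2m}=\frac{\varphi_0}{\sqrt5M_G},\qquad
Y=\frac{16(u-1)}{\delta^2},\qquad \beta=\frac{16b}{\delta^4}.
\end{equation}
Our reference values are those of Ref.~\cite{KY}: $m=10^3$ GeV and $\varphi_0=4\times10^{14}$ GeV, so that $\delta=7.35\times10^{-5}$.

Since $M_G^2V''/V\simeq3Y/2$, the slow-roll region is $|Y|<2/3$, or $|\varphi-\varphi_0|<9\times10^4$ GeV. There $dY/d\mathcal N=-\frac34(Y^2+\beta)$. A scale leaving the horizon at $Y_*$, $\mathcal N_*$ e-folds before the end, has
\begin{equation}
n_s-1=3Y_*=-3\sqrt\beta\,\cot\left(\tfrac34\sqrt\beta\,\mathcal N_*\right).\label{ns}
\end{equation}
For $n_s=0.96$--$0.975$ and $\mathcal N_*=45$--$50$ this gives $\beta\simeq(1.0\text{--}1.6)\times10^{-3}$. We therefore allow $0\le\beta\le1/500$, which includes the exact saddle point.

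\subsection{Hubble-induced mass}

Let $X$ be a pressureless component, $\rho_X\propto a^{-3}$, such as the oscillating inflaton of an earlier stage. We take
\begin{equation}
\Delta V=-\frac c2\,\frac{\rho_X}{3M_G^2}\,\varphi^2,\qquad
H^2=H_0^2+\frac{\rho_X}{3M_G^2}.\label{model}
\end{equation}
Such a term arises from a K\"ahler coupling of $X$ to the flat direction \cite{DRT}. Our $c$ is twice that of Ref.~\cite{KY}. We make the following assumptions.
\begin{itemize}
\item $X$ is long-lived, so there is no thermal correction. Its abundance is harmless because the MSSM inflation dilutes it.
\item There is no Hubble-induced $A$-term in the matter era. See Ref.~\cite{KKT} for the conditions under which one arises.
\item As in Refs.~\cite{ADM,KY}, the phase is at the minimum of the soft $A$-term. The equations of motion preserve this choice.
\item The flat direction enters $H$ only through $V(\varphi_0)$. At large $\varphi$ the omitted fraction of the energy density is $2c\varphi^2/15M_G^2$. It is at most about $2\%$ in our examples and falls as $H^{1/2}$.
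\end{itemize}

Now set $m=1$ and define
\begin{equation}
s=\left(\frac{c\rho_X}{3M_G^2}\right)^{1/2},\qquad k=\frac9{4c},\qquad
h=\frac32H=\sqrt{\delta^2+ks^2}.
\end{equation}
Then $\dot s=-hs$, and the field equation is
\begin{equation}
\ddot u+2h\dot u+F(u,s)=0,\qquad F=u\left[(u^4-1)^2-s^2+b\right].\label{eom}
\end{equation}
We often use $\ell=-\ln s$ as time, with $D=d/d\ell$. On functions of $s$, the operator $\partial_t^2+2h\partial_t$ acts as
\begin{equation}
L=h^2s^2\partial_s^2-\delta^2s\,\partial_s .
\end{equation}

For $s\le\delta^2$ we put $S=4s/\delta^2$ and drop terms of relative order $\delta^2$, which are beyond the accuracy of \eqref{model}. Equation \eqref{eom} becomes
\begin{equation}
D^2Y+2DY+Y^2-S^2+\beta=0,\qquad DS=-S .\label{late}
\end{equation}
The result below concerns \eqref{eom} for $s\ge\delta^2$, continued by \eqref{late}. Its derivation involves no further approximation.

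\subsection{Condition for capture}

For $b=0$ the instantaneous minimum $u_*$ and the squared frequency there are
\begin{equation}
u_*=(1+s)^{1/4},\qquad \omega^2=8s(1+s).
\end{equation}
With $p=s/(1+s)$, so that $Dp=-p(1-p)$, we introduce the reference trajectory
\begin{equation}
\bar u=u_1+\frac{\delta^2}{32},\qquad u_1=u_*(1+j_0p^3)^{1/4},\qquad
j_0=\sqrt{1+\frac{3k}{16}}-1\le\frac{3k}{32}.
\end{equation}
It lags slightly behind the minimum. Let $x=u-\bar u$. At an initial time $s=s_i\ge1$ we measure the relative amplitude of oscillation by
\begin{equation}
\eta_i=\frac1{u_*p}\left[x^2+\frac1{\omega^2}\left(\dot x+\frac{3-p}{4}hx\right)^2\right]^{1/2}_{s=s_i}.\label{etai}
\end{equation}

\medskip\noindent
\textbf{Capture condition.} \emph{Let $\delta\le4\times10^{-4}$, $c\ge36$, $0\le\beta\le1/500$ and $\eta_i\le1/60$. Suppose that}
\begin{equation}
\mathcal C\equiv16\,\delta\sqrt c+\delta^{-1/2}\left(0.39\,c^{-3/2}+16\,\eta_is_i^{-1/4}\right)\le0.22 .\label{cond}
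\end{equation}
\emph{If $\beta=0$, then $\varphi>\varphi_0$ at all later times, and $\varphi\to\varphi_0$, $\dot\varphi\to0$. If $\beta>0$, then $\varphi$ stays above $\varphi_0$ until a time at which}
\begin{equation}
0<Y\le3\beta,\qquad|DY|\le3\beta,\qquad S\le\beta .\label{arrive}
\end{equation}

In the state \eqref{arrive} the field is nearly at rest within the central $1\%$ of the slow-roll region, and the force $S^2$ due to $X$ is negligible against the slope $\beta$. The next two sections prove the statement. We use $k\le1/16$ and $j_0<0.0059$ throughout.

\section{Adiabatic tracking}\label{s3}

In this section $\delta^2\le s\le s_i$, and a prime denotes $d/ds$.

\subsection{Error of the reference trajectory}

Let $R=L\bar u+F(\bar u,s)$ and $z_1=u_1^4-1=s(1+j_0p^2)$. Writing $z=u^4-1$, we have $F_u=9z^2+8z-s^2+b$ and $F_{uu}=8u^3(4+9z)$. Taylor's theorem about $u_1$ gives
\begin{align}
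R&=u_1s^2Q+\delta^2T+\frac{\delta^4}{2048}F_{uu}(\tilde u)+b\bar u,\label{Rsplit}\\
Q&=2j_0p^2+j_0^2p^4+k\frac{s^2u_1''}{u_1},\\
T&=s^2u_1''-su_1'+\frac{9z_1^2+8z_1-s^2}{32},
\end{align}
with $u_1\le\tilde u\le\bar u$. In terms of $Z=j_0p^3/(1+j_0p^3)$,
\begin{align}
\frac{su_1'}{u_1}&=\frac p4+\frac34(1-p)Z,\\
\frac{s^2u_1''}{u_1}&=-\frac3{16}p^2+\frac38(1-p)(4-7p)Z-\frac{27}{16}(1-p)^2Z^2 .
\end{align}
Because $3k/16=j_0(2+j_0)$, the terms of first order in $j_0$ cancel in $Q$, leaving
\begin{equation}
Q=-j_0^2p^2(1-p)\left[q(p)+\epsilon\right],\qquad q=1-15p+28p^2,\qquad|\epsilon|\le8j_0<0.05 .\label{Q}
\end{equation}

For $j_0=0$ we have
\[
T=\frac s4\left[1+s-\left(1+\frac{3p}4\right)(1+s)^{-3/4}\right],
\]
which lies between $0$ and $7s^2/16$. The terms containing $j_0$ change $T$ by less than $4j_0s^2$, since $u_*p^3\le s^2$. Hence $|T|\le s^2/2$.

At $\tilde u$ we have $z\le1.2s$, so the third term of \eqref{Rsplit} is at most $\delta^4/64+\delta^2s^2/10$. The last is at most $\delta^4(1+s)/8000$. Altogether,
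\begin{equation}
|R|\le u_1s^2|Q|+\delta^2s^2+\frac{\delta^4}{63}.\label{R}
\end{equation}

\subsection{Equation for the deviation}

We make the Liouville--Green transformation \cite{Olver}
\begin{equation}
x=\mu\chi,\qquad d\tau=\omega\,dt,\qquad \mu=\frac{\delta^{1/2}}{16}s^{3/4}(1+s)^{-1/4}.
\end{equation}
The friction term disappears because $\mu^2\omega a^3$ is constant. Exactly,
\begin{align}
&\chi_{\tau\tau}+\frac{\partial}{\partial\chi}\left(\frac12K\chi^2\right)=-\frac{R}{\mu\omega^2},\label{chi}\\
&K(\chi,\ell)=\frac{L\mu}{\mu\omega^2}+\frac2{\omega^2}\int_0^1(1-\vartheta)F_u(\bar u+\vartheta\mu\chi)\,d\vartheta .
\end{align}
The relative displacement is
\begin{equation}
\eta\equiv\frac{x}{u_*p}=\sigma\chi,\qquad
\sigma=\frac{\delta^{1/2}}{16}s^{-1/4}(1+s)^{1/2},\qquad D\sigma=\frac{1-2p}4\,\sigma .
\end{equation}
Thus $\sigma$ decreases in time until $s=1$ and then grows by a factor of order $\delta^{-1/2}$. This is the growth mentioned in the introduction.

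Put $r=(\chi^2+\chi_\tau^2)^{1/2}$. Definition \eqref{etai} says that $\eta_i=\sigma(s_i)r_i$, so $r_i\le16\eta_is_i^{-1/4}\delta^{-1/2}$. We shall compare $r$ with
\begin{equation}
I(s)=r_i+\int\frac{|R|}{\mu\omega h}\,d\ell
=r_i+\frac{4\sqrt2}{\delta^{1/2}}\int_s^{s_i}\frac{|R|}{\tilde s^{5/4}u_*h}\,\frac{d\tilde s}{\tilde s}.
\end{equation}

For the first term of \eqref{R} we use $h\ge\sqrt k\,s$ and $u_1\le1.002u_*$. Since $q\ge-1.01$, we have $|q+\epsilon|\le q+2.07$. The required integral is
\begin{align}
\int|Q|s^{-1/4}d\ell&\le j_0^2\int_0^1p^{3/4}(1-p)^{1/4}(q+2.07)\,dp\nonumber\\
&=j_0^2\,\frac{3\sqrt2\pi}{32}\left(3.07-15\cdot\frac7{12}+28\cdot\frac{77}{192}\right)<2.312\,j_0^2 .
\end{align}
Its contribution to $I$ is below $0.39c^{-3/2}\delta^{-1/2}$.

The second term, again with $h\ge\sqrt k\,s$, contributes at most $16\sqrt2\,\delta k^{-1/2}<16\delta\sqrt c$. The third, with $h\ge\delta$, contributes at most $16\sqrt2/315<0.072$. Therefore
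\begin{equation}
I(s)\le\mathcal C+0.072<0.3 .\label{I1}
\end{equation}

We also need the tail of the integral. For $s\ge1$ we have $|Q|\le14.05j_0^2/s$ and $u_*\ge s^{1/4}$. The first term then contributes at most $1.9c^{-3/2}\delta^{-1/2}s^{-5/4}$, and the other two at most $8\delta^{3/2}\sqrt c\,s^{-1/2}$. By \eqref{cond},
\begin{equation}
I(s)\le r_i+1.1\,s^{-1/2}\qquad(s\ge1).\label{I2}
\end{equation}

\subsection{Nonlinear bound on the oscillation}

We now show that
\begin{equation}
r\le1.2\,I(s).\label{boot}
\end{equation}
By continuity in the initial data we may take $r_i>0$, so that \eqref{boot} is initially strict. We assume it up to some time and derive a stronger inequality there.

Equations \eqref{I1}--\eqref{boot} imply
\begin{equation}
|\eta|\le\begin{cases}
1.2\,\eta_i\,\sigma(s)/\sigma(s_i)+0.0024\,s^{-1/4},&s\ge1,\\
0.36\,\sigma(s),&s\le1.
\end{cases}\label{etab}
\end{equation}
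In both ranges $|\eta|\le0.0226$. In particular $u>1$.

To estimate $K$, write a general field value as $u_*(1+p\xi)$ and set $j=[(1+p\xi)^4-1]/p$. Then $z=s(1+j)$, and
\begin{align}
\frac{F_u-b}{\omega^2}&=1+4\xi+p\Psi(\xi,p),\\
\Psi&=6\xi^2+4p\xi^3+p^2\xi^4+\frac54j+\frac98j^2 .
\end{align}
In the integral defining $K$ we have $\xi=\bar\eta+\vartheta\eta$, where $\bar\eta=\bar\eta_1+\bar\eta_2$ and
\begin{equation}
\bar\eta_1=\frac{(1+j_0p^3)^{1/4}-1}{p}\le\frac{j_0p^2}4,\qquad
\bar\eta_2=\frac{\delta^2(1-p)^{1/4}}{32p}.
\end{equation}
Hence $|\xi|\le0.06$ and $p|\xi|\le0.025$. In this range the polynomial $\Psi$ satisfies
\begin{equation}
\Psi\ge5\xi,\qquad|\partial_\xi\Psi|\le9,\qquad|\Psi|\le9|\xi|,\qquad|\partial_p(p\Psi)|\le9|\xi| .\label{Psi}
\end{equation}
These follow from $j\ge4\xi$, $|j|\le0.25$, $\partial_\xi j=4(1+p\xi)^3\le4.31$ and $|\partial_pj|\le6.21\xi^2$.

Direct differentiation gives
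\begin{equation}
\frac{L\mu}{\mu\omega^2}=-\frac{kp(3+6p-5p^2)}{128}-\frac{\delta^2(15+2p-5p^2)(1-p)^2}{128p}.
\end{equation}
We can therefore write $K=1+K_1+K_2+\frac43\eta+K_3$, with
\begin{align}
K_1&=4\bar\eta_1-\frac{kp(3+6p-5p^2)}{128},\\
K_2&=\frac{\delta^2}{128p}+\delta^2g(p),\\
K_3&=2p\int_0^1(1-\vartheta)\Psi(\bar\eta+\vartheta\eta,p)\,d\vartheta .
\end{align}
Here $K_2$ collects $4\bar\eta_2$, $b/\omega^2$ and the $\delta^2$ part of $L\mu/\mu\omega^2$. The remainder $g$ and its total variation are both less than $1$ in magnitude. Both $\bar\eta_1$ and $p(3+6p-5p^2)$ increase with $p$. From \eqref{etab} and \eqref{Psi},
\begin{align}
K&\ge1-\frac k{32}-\delta^2-3|\eta|>0.93,\label{Kmin}\\
K(s_i)&\le1+\frac{13}4j_0+\frac{13}3\eta_i+2\delta^2<1.1 .\label{Kmax}
\end{align}

Next let $\partial_\ell$ denote the derivative at fixed $\chi$, and $(\cdot)_+$ the positive part. By \eqref{Psi},
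\begin{align}
(\partial_\ell K)_+\le{}&(DK_1)_++(DK_2)_++\left(\frac43+3p\right)|\chi D\sigma|\nonumber\\
&+9p|D\bar\eta|+9\left(\bar\eta+\frac{|\eta|}3\right)|Dp| .
\end{align}
Using \eqref{etab} and the monotonicity of $\sigma$ on each side of $s=1$, we integrate these terms over $\ell$:
\begin{center}
\begin{tabular}{lll}
\hline
Term & Estimate & Bound\\
\hline
$(DK_1)_+$ & $k/32$ & $0.002$\\
$(DK_2)_+$ & $1/128+2\delta^2$ & $0.008$\\
third term, $s\ge1$ & $\frac{13}3(1.2\eta_i+0.0024)$ & $0.098$\\
third term, $s\le1$ & $\frac43(0.0226)+0.0005$ & $0.031$\\
$9p|D\bar\eta|$ & $9j_0/4+10^{-5}$ & $0.014$\\
last term & $3j_0/4+1.08\int_0^1\sigma\,dp+10^{-5}$ & $0.007$\\
\hline
\end{tabular}
\end{center}
The entries $10^{-5}$ bound the contributions of $\bar\eta_2$, and $\int_0^1\sigma\,dp<1.7\,\delta^{1/2}/16$. Thus $\int(\partial_\ell K)_+d\ell<0.17$.

Finally, let $E=\chi_\tau^2+K\chi^2$. Equation \eqref{chi} gives $DE=\chi^2\partial_\ell K-2\chi_\tau R/(\mu\omega h)$, so
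\begin{equation}
D\sqrt E\le\frac{(\partial_\ell K)_+}{2K}\sqrt E+\frac{|R|}{\mu\omega h}.
\end{equation}
Gr\"onwall's inequality, with \eqref{Kmin} and \eqref{Kmax}, yields
\begin{equation}
r\le\sqrt{\frac{1.1}{0.93}}\,\exp\left(\frac{0.17}{1.86}\right)I<1.195\,I .
\end{equation}
This is stronger than \eqref{boot}, which therefore holds on the whole interval. In particular,
\begin{equation}
r\le0.36\qquad\text{at }s=\delta^2 .\label{handoff}
\end{equation}

\section{Capture at the inflection point}\label{s4}

At $s=\delta^2$ the frequency $\omega$ is only about $4H_0$, and adiabaticity is about to fail. We now use \eqref{late}, starting from $S=4$.

\subsection{A trapping region}

Let $d=Y-S$ and $w=Dd+d/2$. For $\beta=0$, $d$ is the displacement from the instantaneous minimum. Equation \eqref{late} becomes
\begin{equation}
Dd=w-\frac d2,\qquad Dw=-\frac32w+\frac34d-d^2+S(1-2d)-\beta .
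\end{equation}
Consider
\begin{equation}
P=\frac12w^2-\frac38d^2+\frac13d^3-Sd(1-d).
\end{equation}
This is a function of Pohozaev type \cite{Poh}, adapted to a moving minimum. Related first integrals for static monomial potentials appear in Ref.~\cite{DVW}. Differentiation gives the identity
\begin{equation}
DP+\frac32P=-\frac34w^2-\frac3{16}d^2-\frac12Sd^2-\beta w .\label{P}
\end{equation}

Since $P\ge0$ both at $d=0$ and for $d\ge9/8$, a trajectory that starts with $P<0$ and $d>0$ satisfies
\begin{equation}
0<d<\frac98,\qquad w^2<\frac34d^2+\frac S2\label{trap}
\end{equation}
as long as $P$ stays negative. In particular $Y>S>0$, so there is no overshoot.

\subsection{Entry into the region}

At $S=4$, to the accuracy of \eqref{late}, the reference trajectory is $Y=S+\frac12$. Also $\mu=\delta^2/16$, $D\mu=-3\mu/4$ and $\omega/h=\sqrt8$. Hence
\begin{equation}
d=\frac12+\chi,\qquad w=\sqrt8\,\chi_\tau+\frac{1-\chi}4 .
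\end{equation}
By \eqref{handoff}, $0.14\le d\le0.86$, so $d^3/3-3d^2/8<0$. Using $|\chi\chi_\tau|\le r^2/2$, we find
\begin{equation}
P\le4r^2+\frac{r+r^2/2}{\sqrt2}+\frac{(1+r)^2}{32}-1<-0.1 .\label{Pin}
\end{equation}

\subsection{Onset of slow roll}

Suppose first that $\beta=0$. Then \eqref{P} and \eqref{Pin} give $P<0$ forever, and \eqref{trap} bounds $Y$, $DY$ and $D^2Y$. We write \eqref{late} as
\begin{equation}
D(DY+2Y)=S^2-Y^2-\beta .\label{W}
\end{equation}
The quantity in parentheses is bounded and $S^2$ is integrable, so $Y^2$ is integrable. Since $DY$ is bounded, $Y\to0$. Since $D^2Y$ is bounded, $DY\to0$ as well. This proves the first assertion.

Now let $\beta>0$. If $P$ stayed negative forever, the right side of \eqref{W} would be at most $-\beta$ while $DY+2Y$ remained bounded, which is impossible. So there is a first time at which $P=0$. There $DP\ge0$, and \eqref{P} requires
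\begin{equation}
\frac34w^2+\frac3{16}d^2\le\beta|w| .
\end{equation}
It follows that $|w|\le4\beta/3$ and $0\le d\le4\beta/3$.

The right side of \eqref{P} never exceeds $\beta^2/3$. Integrating from $S=4$ gives
\begin{equation}
P\le-0.1\left(\frac S4\right)^{3/2}+\frac29\beta^2 .
\end{equation}
At the time in question, therefore, $S\le4(20\beta^2/9)^{2/3}<\beta$. Since $Y=d+S$ and $DY=w-d/2-S$, we obtain \eqref{arrive}. This completes the proof of the capture condition.

From the state \eqref{arrive} the usual slow-roll evolution follows. The excess velocity decays as $a^{-3}$ and shifts $Y$ by less than about $2\beta\le0.004$. By \eqref{ns}, the observed scales leave the horizon later, near $Y_*\simeq-0.01$. Their spectrum is thus the standard one.

\section{Application to the initial condition problem}\label{s5}

\subsection{Preceding high-scale inflation}

Suppose that $X$ first drives inflation with Hubble parameter $H_I\gg m$ and then oscillates without decaying. During that inflation the flat direction has mass squared $8cH_I^2$ at $u_*$. Its oscillation about $u_*$ decays as $a^{-3/2}$, so it settles there within several e-folds.

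The end of inflation excites a new oscillation \cite{NTY}. We model it by a sudden transition to matter domination with $c$ unchanged, so that $u=u_*$ and $\dot u=0$ at $s_i=\sqrt c\,H_I/m$. For $s_i\gg1$, \eqref{etai} gives
\begin{equation}
\eta_i^2\simeq\frac k{128}\left(1-\frac{j_0}2\right)+\frac{j_0^2}{16},\qquad\eta_i\le\frac{0.133}{\sqrt c}.
\end{equation}
This is below $1/60$ for $c\ge64$. A jump $\Delta c$ at the transition would add at most about $|\Delta c|/8c$. Condition \eqref{cond} then follows from
\begin{equation}
16\,\delta\sqrt c+\delta^{-1/2}\left[0.39\,c^{-3/2}+2.13\,c^{-5/8}\left(\frac m{H_I}\right)^{1/4}\right]\le0.22 .\label{final}
\end{equation}
For the reference values of $m$ and $\varphi_0$ we have the following examples.
\begin{center}
\begin{tabular}{ccc}
\hline
$c$ & $H_I$ [GeV] & Left side of \eqref{final}\\
\hline
$64$ & $10^{12}$ & $0.202$\\
$100$ & $10^{11}$ & $0.197$\\
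$400$ & $10^{9}$ & $0.215$\\
\hline
\end{tabular}
\end{center}

Condition \eqref{final} is a \emph{lower} bound on $H_I$. A higher scale leaves more time for the oscillation to damp before $s=1$. For the second example, the expansion from $s_i$ to $s=\delta^2$ amounts to $\frac23\ln(s_i/\delta^2)\simeq27$ e-folds. This is to be compared with the $10^{10}$ or more needed by the de Sitter attractor \cite{ADM}.

\subsection{Effects of quantum fluctuations}

The obstruction found in Ref.~\cite{KY} is that a fluctuation $H_I/2\pi$ exceeds the width of the slow-roll region. In the present case it should instead be compared with the size of the set \eqref{cond}.

Take $c=100$ and $H_I=10^{11}$ GeV, for which $\varphi_i=7.1\times10^{16}$ GeV. Condition \eqref{cond} holds for all $\eta_i\le0.015$. By \eqref{etai}, this includes every field at rest with
\begin{equation}
|\varphi-\varphi_i|\le5\times10^{-3}\varphi_i\simeq3.6\times10^{14}\ {\rm GeV}.\label{basin}
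\end{equation}
This is more than $2\times10^4$ times $H_I/2\pi$. Moreover, $H_I/2\pi$ overestimates the long-wavelength fluctuation of a heavy field, which does not accumulate as a random walk. In the separate-universe approximation, which also underlies the stochastic analysis of Ref.~\cite{KY}, every region satisfying \eqref{basin} is captured.

We can also estimate the effect of later fluctuations. A displacement $H/2\pi$ changes $\chi$ by $H/(2\pi\varphi_0\mu)$. In the same example this is $2\times10^{-6}$ at $s_i$ and $6\times10^{-8}$ at $s=\delta^2$, and it falls exponentially in e-folds away from both ends. One such displacement in every Hubble time would add less than $10^{-5}$ to $I$, whereas \eqref{I1} allows $0.3$. This estimate is not part of the proof, but it indicates a wide margin.

\section{Conclusion}\label{s6}

We have followed the MSSM flat direction with a negative Hubble-induced mass squared through a matter dominated era and into its own inflationary stage. Under condition \eqref{cond} it reaches the inflection point in slow roll. This holds both for the exact saddle point and for the small slope needed to fit the spectral index. The result determines the fate of the field in the regime left open in Ref.~\cite{KY}, and it shows that a preceding inflation with $H<10^4$ GeV is not necessary. A high-scale inflation with a long-lived inflaton prepares suitable initial data. In our main example the tolerance on the initial field value is about seven orders of magnitude larger than the relative width of the slow-roll region.

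The condition is sufficient, and we do not claim that its constants are optimal. It requires a tachyonic mass of at least $6H$, an enhancement of the kind used for adiabatic suppression of moduli \cite{Linde,NTY}, and it does not decide the case $c\simeq1$. The proof treats a homogeneous field with aligned phase in the background \eqref{model}. A misaligned phase, subhorizon gradients and radiation from the decay of $X$ need separate study. The tuning of $A$ against $m_\phi$ is unaffected.

\end{document}
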